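# Exact exponents for cohomological VC-density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basu and Patel proved that a closed $d$-parameter family in a proper ambient space has degree-$p$ VC-density at most $(p+1)d$. We find the exact extremal value over every algebraically closed field. In ambient dimension $m$ it is $d\cdot\max\{1,\min(p+1,2m-3-p)\}$ for $p\le 2m-2$, and $0$ for larger $p$. We also obtain a sharp bound in every order $q$. Finally, we prove the bound $(p+1)d$ without closedness or properness for o-minimal and complex constructible families, and extend it to algebraically closed valued fields.

## 1. Introduction

Let $Y=Y_1\times\dots\times Y_q$. Fix a family $D\subset X\times Y$ of *candidates* $D_x$, and families $\Lambda_i\subset Z_i\times Y_i$ of *tests* $\Lambda_{i,z}$. Put $d=\dim X$. A *box* is a product $\Lambda_{1,z_1}\times\dots\times\Lambda_{q,z_q}$.

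A *sample of size $n$* consists of nonempty sets $I_i\subset Z_i$ with $|I_i|\le n$. For cohomology with coefficients in a field $\mathbb F$, put
$$A=\prod_{i=1}^q\bigcup_{z\in I_i}\Lambda_{i,z},\qquad K_x=\ker\big(H^p(A)\to H^p(A\cap D_x)\big).$$
Let $\nu^{p,q}(n)$ be the maximum of $\#\{K_x:x\in X\}$ over these samples. The density $\operatorname{vcd}^{p,q}(D)$ is the supremum, over test families, of $\limsup\log\nu^{p,q}(n)/\log n$. We write $\operatorname{vcd}^p=\operatorname{vcd}^{p,1}$. Implied constants depend on $p$ and the families, never on the sample.

### Previous results

For $p=0$, $q=1$ and singleton tests, this is classical VC-density. There the bound $O(n^d)$ is known for algebraically closed fields [RBG], o-minimal structures [B1, ADHMS] and algebraically closed valued fields [BP1].

Basu and Patel [BP2] introduced the general notion and proved
$$\nu^{p,q}(n)=O\big(n^{(p+q)d}\big).\tag{1}$$
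To our knowledge this is the best previous bound. It assumes that $Y$ is proper and that $D$ and the $\Lambda_i$ are closed. It covers algebraically closed fields, real closed fields and o-minimal expansions of $\mathbb R$, but not valued fields.

They showed that (1) is sharp for real semialgebraic families. Over algebraically closed fields they proved sharpness only for $(p,q)=(0,1)$ and for $(p,q,d)=(1,1,1)$.

### New results

In Theorems 1 and 2, varieties are defined over an algebraically closed field $k$ and may be reducible. Cohomology is étale, with $\mathbb F=\mathbb F_\ell$ or $\mathbb Q_\ell$ and $\ell\ne\operatorname{char}k$. By the comparison theorem, the results also hold for rational singular cohomology over $\mathbb C$.

**Theorem 1.** *Let $X,Y_i,Z_i$ be varieties, not necessarily proper. Let the $\Lambda_i$ be closed and let $D$ be locally closed. Suppose that the integer $a$ satisfies one of the following:*

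- *(a) $\dim(D_x\cap P)\le a$ for every $x$ and every box $P$;*
- *(b) $\dim D_x\le a+1$ for every $x$;*
- *(c) $D$ is closed and $\dim Y\le a+2$.*

*Then*
$$\nu^{p,q}(n)=O\big(n^{(q+s)d}\big),\qquad s=\max\{0,\min(p,\,2a-p)\}.$$

This implies (1) for varieties. For $d\geq 1$ its exponent is strictly smaller whenever $p>\max(a,0)$.

**Theorem 2.** *For every $k$, all $d,q\ge1$ and all $0\le p\le2a$, there are closed families in projective varieties that satisfy (a) and have $\nu^{p,q}(n)=\Omega(n^{(q+s)d})$. For $q=1$ they also satisfy (b) and (c).*

Taking $a=p$ shows that, when dimensions are unrestricted, (1) is sharp in the algebraic setting for all $p,q,d$.

**Corollary.** *Let $m,d\ge1$. Among closed families with $\dim X=d$ in proper varieties of dimension $m$, with closed tests, the maximum of $\operatorname{vcd}^p$ is*
$$\begin{cases}(p+1)d,&0\le p\le m-2,\\ (2m-3-p)d,&m-1\le p\le 2m-4,\\ d,&2m-3\le p\le 2m-2,\\ 0,&p\ge 2m-1.\end{cases}$$

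For $m=4$ and $p=0,\dots,8$, the coefficients of $d$ are $1,2,3,2,1,1,1,0,0$, whereas (1) gives $1,2,\dots,9$. The maximum ranges over all ambient varieties. We do not claim that it is attained in a prescribed one, such as $\mathbb P^m$.

The last theorem allows any coefficient field and concerns three settings.

- **(O)** Sets definable in an o-minimal expansion of any real closed field, with o-minimal sheaf cohomology [EJP].
- **(C)** Constructible subsets of products of complex projective spaces, with the analytic topology. Here $d$ is the complex dimension.
- **(V)** Definable subsets of affine spaces over an algebraically closed field $L$, of any characteristic, complete for a nontrivial non-archimedean real valuation. Topology and cohomology refer to the topological space underlying the Berkovich analytification. Here $d$ is the dimension of the Zariski closure of $X$.

**Theorem 3.** *In any of these settings, let $X$, the $Y_i$ and $D$ be arbitrary.*

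1. *If $q=1$, or if every test is closed in its $Y_i$, then $\nu^{p,q}(n)=O(n^{(p+q)d})$. This exponent is attained in each setting, for all $p,q,d$.*
2. *For arbitrary tests, $\nu^{p,q}(n)=O(n^{q(p+1)d})$. This exponent is attained by real semialgebraic families, for all $p,q,d$.*

Thus properness and closedness of the candidates are never needed in these settings. In the real case, closedness of the tests is needed for (1) exactly when $p,d\ge1$ and $q\ge2$.

**Sources of the methods.** The truncated multiple Čech complex and the use of maps from constant sheaves to local systems come from [BP2]. Lemma 4 uses an intersection poset as in [ZZ], with a dimension count like that for cubical hyperresolutions [GNPP]. Lemma 5 is a standard Bézout count, as in [He]. Choosing compatible triangulations for small subfamilies is an idea from [B2].

### Notation

Let $I$ be the disjoint union of the $I_i$, with a fixed linear order. For $z\in I_i$, let $E_z\subset Y$ be the preimage of $\Lambda_{i,z}$, and put $E_J=\bigcap_{z\in J}E_z$.

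Call $J\subset I$ *full* if it meets every $I_i$. Its *level* is then $|J|-q$. There are $O(n^{q+s})$ full sets of level at most $s$. Those of level $0$ give the sampled boxes.

A space is *acyclic* if it has the cohomology of a point. We set $\dim\emptyset=-\infty$.

## 2. Proof of Theorem 1

For a locally closed set $U$, write $\mathbb F_U$ for the constant sheaf on $U$ extended by zero. If $U\subset A$, each $I_i$ gives a closed cover of $U$. Tensoring the $q$ alternating Čech resolutions gives a resolution
$$\mathbb F_U\to\mathcal C(U),\qquad \mathcal C^j(U)=\bigoplus_{J\text{ full of level }j}\mathbb F_{U\cap E_J}.$$
It is exact because, on stalks, each factor is the augmented cochain complex of a simplex. Let $\mathcal C^{>s}$ be the subcomplex of terms of degree greater than $s$, and let $\mathcal C^{\le s}$ be the quotient.

The next lemma is the source of the improvement. It needs no general position, although intersections of many tests may have large dimension.

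**Lemma 4.** *Let $U\subset V\subset Y$ be locally closed, with $U\subset A$ and $\dim U\le a$. If $s\ge\min(p,2a-p)$, then the natural map*
$$H^p(V,\mathcal C^{>s}(U))\to H^p(V,\mathbb F_U)$$
*is zero.*

*Proof.* Let $\mathcal S$ be the smallest family that contains the irreducible components of $U$ and is closed under taking irreducible components of pairwise intersections. Each member is a component of $U$, or a component of the intersection of two members of larger dimension. So $\mathcal S$ is finite, by descending induction on dimension.

Define a complex of sheaves, with the simplicial coboundary, by
$$\mathcal N^j=\bigoplus_{S_0\supsetneq\dots\supsetneq S_j\text{ in }\mathcal S}\mathbb F_{S_j}.$$
For a geometric point $y$ of $U$, a minimal member of $\mathcal S$ containing $y$ lies in every member containing $y$. Hence the stalk $\mathcal N_y$ is the cochain complex of a cone, and $\mathcal N$ resolves $\mathbb F_U$.

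Each $S\in\mathcal S$ is irreducible, so we can choose $\iota_i(S)\in I_i$ with $S\subset E_{\iota_i(S)}$. The formula
$$(\iota_i^*\alpha)(S_0,\dots,S_j)=\alpha(\iota_i(S_0),\dots,\iota_i(S_j))|_{S_j}$$
maps the $i$-th Čech resolution to $\mathcal N$. Multiply these $q$ maps using the cup product
$$(\alpha\smile\beta)(S_0,\dots,S_{j+l})=\alpha(S_0,\dots,S_j)|_{S_{j+l}}\cdot\beta(S_j,\dots,S_{j+l}).$$
This gives a map of resolutions $\mathcal C(U)\to\mathcal N$. The map in the lemma therefore factors through $H^p(V,\mathcal N^{>s})$.

In a strict chain we have $\dim S_j\le a-j$. The sheaf $\mathbb F_{S_j}$ is supported on the closure of $S_j$, which has cohomological dimension at most $2(a-j)$. So $H^{p-j}(V,\mathcal N^j)\ne0$ forces $0\le p-j\le2(a-j)$, that is, $j\le\min(p,2a-p)$. Thus $H^p(V,\mathcal N^{>s})=0$. ∎

**Lemma 5.** *Let $X$ be a closed subvariety of an affine space, with $\dim X=d$, and let $\kappa$ be a function on $X(k)$. Let $N,\delta\ge1$. Suppose that for each irreducible closed $S\subset X$ there are at most $N$ polynomials of degree at most $\delta$, none identically zero on $S$, such that $\kappa$ is constant on $S$ away from their zeros. Then $\kappa$ takes $O_{X,\delta}(N^d)$ values.*

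*Proof.* By Bézout's inequality, the zeros in $S$ are covered by irreducible varieties of smaller dimension and total degree at most $N\delta\deg S$. By induction on dimension, $\kappa$ takes at most $\deg S\sum_{e=0}^{\dim S}(N\delta)^e$ values on $S$. Sum over the components of $X$. ∎

### Step 1: removing the large components

Cutting the parameter spaces into finitely many pieces, we may assume that $X$ and the $Z_i$ are affine. In case (c), we may also assume that the union $Y'$ of the irreducible components of $Y$ contained in $D_x$ is independent of $x$. In cases (a) and (b), put $Y'=\emptyset$. In cases (b) and (c) we then have $\dim(D_x\setminus Y')\le a+1$.

There is a constant $b$ such that, for every sample and every $x$, some union $A_0$ of at most $b$ sampled boxes satisfies
$$\dim\big((A\cap D_x)\setminus(A_0\cup Y')\big)\le a.\tag{2}$$
In case (a), take $A_0=\emptyset$. Otherwise, $D_x\setminus Y'$ has boundedly many irreducible components. Each component contained in $A$ lies in a single sampled box, and we put one such box into $A_0$. The other components meet $A$ in dimension at most $a$.

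### Step 2: stratifications independent of the sample

Given $f:W\to S$, call a constructible complex $\mathcal G$ on $W$ *good* if every $R^jf_*\mathcal G$ is lisse and commutes with base change to closed points. If two terms of a distinguished triangle are good, so is the third.

We use generic base change [De, Théorème 1.9]. Combined with noetherian induction, it says the following. For a locally closed $U\subset W$, the base has a finite stratification such that $\mathbb F_U$ becomes good after any base change into a single stratum. For $\mathbb Q_\ell$, the stratification for $\mathbb F_\ell$ works, by dévissage through $\mathbb Z/\ell^r$.

Consider the subsets
$$(D_x\cap E_J)\setminus(A_0\cup Y'),\qquad (D_x\cap A_0)\setminus Y'\tag{3}$$
of $D_x$, where $J$ is full of level at most $s$ and $A_0$ is a union of at most $b$ boxes. They are fibres of finitely many fixed locally closed families, whose bases are products of $X$ with powers of the $Z_i$. Stratify these bases as above, and so that the fibre dimensions are constant on strata.

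### Step 3: generic constancy of the kernel

Fix a sample and an irreducible closed $S\subset X$. There are finitely many choices of $A_0$, so one of them satisfies (2) on a dense subset of $S$. Fix that choice.

Substitute the parameters of $A_0$ and of each $J$ into the polynomials defining the strata. This gives $O(n^{q+s})$ polynomials on $X$, of bounded degree. Remove from $S$ the zeros of those that are not identically zero on $S$, and call the result $S^\circ$. For each family in (3), $S^\circ$ maps into a single stratum. In particular, (2) holds throughout $S^\circ$.

Put
$$W=D\cap(S^\circ\times Y),\qquad B=W\cap(S^\circ\times A),$$
and let $f:W\to S^\circ$ be the projection. Let $B_0\subset B$ be the part over $A_0\cup Y'$, and put $U=B\setminus B_0$. Form $\mathcal C(U)$ on $W$ from the pulled-back covers. Let $\mathcal G$ be the cone of
$$\mathcal C^{>s}(U)\to\mathcal C(U)\simeq\mathbb F_U\to\mathbb F_B .$$
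The octahedral axiom gives a distinguished triangle
$$\mathcal C^{\le s}(U)\to\mathcal G\to\mathbb F_{B_0}.$$

The first term is good by Step 2. The third is an extension of $\mathbb F_{S^\circ\times(A\cap Y')}$ by the sheaf of the second family in (3). The latter is good by Step 2. The former is good by generic base change over $\operatorname{Spec}k$. Hence $\mathcal G$ is good.

For $x\in S^\circ$, apply Lemma 4 with $V=D_x$, using (2). It shows that
$$H^p(A\cap D_x)\to H^p(D_x,\mathcal G)=(R^pf_*\mathcal G)_x$$
is injective. A class $\alpha\in H^p(A)$ pulls back to $B$, and so defines a global section of $R^pf_*\mathcal G$. This section vanishes at $x$ exactly when $\alpha\in K_x$. The sheaf is lisse and $S^\circ$ is connected, so $K_x$ is constant on $S^\circ$.

Lemma 5, with $N=O(n^{q+s})$, now proves Theorem 1. ∎

## 3. Proofs of Theorem 2 and the Corollary

### The case $d=1$ and $p=a=s$

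Put $r=s+1$. In $\mathbb P^{2r}$, with coordinates $[w:u_1:\dots:u_r:t_1:\dots:t_r]$, let
$$Y_1=\{t_bt_{b'}=0\text{ for all }b\ne b'\}.$$
This is a union of $r$ linear spaces of dimension $r+1$. Fix a linear form $\lambda(u)$ with pairwise distinct coefficients. The tests in $Y_1$ are
$$T_{b,c}=Y_1\cap\{u_b=cw,\ t_b=0\}\qquad(1\le b\le r,\ c\in k)$$
and
$$T_0=Y_1\cap\{\lambda(u)+t_1+\dots+t_r=w\}.$$

For $i\ge2$, let $Y_i=\mathbb P^1$, with the points $v_i\in\mathbb A^1$ as tests. Let $X=\mathbb A^1$, and define $D$ by homogenizing, in the $v_i$, the equation
$$u_1+\dots+u_r=(x-v_2-\dots-v_q)w.$$
For fixed $x$ and $v$, this equation and any test cut out codimension at least two on each component of $Y_1$. So (a) holds. If $q=1$, then $\dim D_x=s+1$ and $\dim Y=s+2$.

Choose $N$-element subsets $C_1,\dots,C_r,C'_2,\dots,C'_q$ of $k$. For a point $g=(c,v)$ of their product, let $|g|$ be the sum of its coordinates. Since $k$ is infinite, we can arrange that these $N^{s+q}$ sums are distinct and that $\lambda(c)\ne1$ always. Sample $T_0$, the tests $T_{b,c}$ with $c\in C_b$, and the points of the $C'_i$. Then $A$ is a disjoint union of copies, indexed by $v$, of a subvariety $A_1\subset Y_1$.

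**Claim.** *For each $g$ there is a class $\alpha_g\in H^s(A)$ such that $\alpha_g\notin K_x$ if and only if $x=|g|$.*

Work on the copy indexed by $v$. Put $F_b=T_{b,c_b}$ for $1\le b\le r$, and let $F_0$ be the union of all other sampled tests in $Y_1$. Then $F_1\cap\dots\cap F_r$ is the point $[1:c:0]$, and this point is not in $F_0$. So the constant $1$ on this intersection is a Čech $s$-cocycle for the closed cover $F_0,\dots,F_r$. Let $\alpha_g$ be its class, extended by zero to the other copies.

If $x\ne|g|$, the point is not in $D_x$. The cocycle then restricts to zero.

Suppose $x=|g|$. In the chart $w=1$, put $G_0=T_0\cap D_x$ and $G_b=F_b\cap D_x$. For $J\subset\{1,\dots,r\}$, define the affine space
$$V_J=\Big\{u:\ \sum_b u_b=\sum_b c_b,\quad u_b=c_b\text{ for }b\in J\Big\}.$$
Let $R_J$ be the union of the origin and the $t_b$-axes with $b\notin J$. For nonempty $J$ we have $\bigcap_{b\in J}G_b=V_J\times R_J$. The set $G_0\cap\bigcap_{b\in J}G_b$ is:

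- isomorphic to $\mathbb A^{r-2-|J|}\times R_J$ if $|J|\le r-2$, because $\lambda$ is then nonconstant on $V_J$;
- a point if $|J|=r-1$;
- empty if $|J|=r$.

Each of these nonempty sets is a union of affine spaces meeting along a common affine subspace, so it is acyclic. The Čech complex therefore identifies $H^*(G_0\cup\dots\cup G_r)$ with the cohomology of the boundary of an $r$-simplex. The class $\alpha_g$ restricts to the class of the cochain dual to one facet, which is nonzero. This proves the claim.

We obtain $N^{s+q}$ distinct kernels from a sample of size $rN+1$.

### The general case

Let $s=\min(p,2a-p)$, so that $0\le p-s\le2(a-s)$. Multiply $Y_1$, its tests and the candidates by an abelian variety $M$ of dimension $a-s$. Choose $0\ne\epsilon\in H^{p-s}(M)$. By the Künneth formula, the classes $\alpha_g\otimes\epsilon$ satisfy the claim in degree $p$. The required dimension bounds hold.

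For general $d$, replace $Y_1$ by $d$ disjoint copies. Take $X=\mathbb A^d$, use the parameter $x_j$ on the $j$-th copy, and sample each copy as before. The kernels on the copies vary independently. This gives $N^{(s+q)d}$ kernels from a sample of size $O(N)$, and proves Theorem 2. ∎

### Proof of the Corollary

For $p\le2m-2$, the upper bound is Theorem 1(c) with $q=1$ and $a=m-2$. Theorem 2 attains it for $p\le2m-4$.

For $2m-3\le p\le2m-2$, take $\mathbb P^1\times M$ with $M$ an abelian variety of dimension $m-1$. Use the fibres over $\mathbb P^1$ as both tests and candidates. Then $n$ tests give $n+1$ kernels, and $d$ disjoint copies give exponent $d$.

For $p\ge2m-1$, let $Y'$ be as in Step 1. Since $\dim(D_x\setminus Y')\le m-1$, the map $H^p(A\cap D_x)\to H^p(A\cap Y')$ is injective. So $K_x$ depends only on $Y'$, for which there are boundedly many choices. ∎

## 4. Faithful partitions

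To prove Theorem 3 we replace spaces by finite posets. This avoids proper base change. It also avoids any need for non-archimedean retractions to vary continuously with parameters.

Give a finite poset $\mathcal P$ the topology whose closed sets are the down-sets. Its cohomology is naturally that of its order complex $\|\mathcal P\|$; see [Mc].

**Definition.** Let $\mathcal E$ be a finite family of definable subsets of a definable set $W$. A finite partition $\mathcal P$ of $W$ into nonempty definable parts is *faithful for $\mathcal E$* if:

1. The relation $C\le C'\iff C\cap\overline{C'}\ne\emptyset$ is a partial order.
2. Every Boolean combination $E$ of $\mathcal E$ is the union of a set $\mathcal P(E)$ of parts, and the continuous map $E\to\mathcal P(E)$ induces an isomorphism on cohomology.

A continuous map sending parts into parts induces an order-preserving map of the posets. In setting (C) we use real semialgebraic partitions.

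**Lemma 6.** *Consider a finite partition of a set definable in an o-minimal expansion of a real closed field. Suppose that the closure of each part $C$ is a union of $C$ and parts of smaller dimension. Suppose also that every union of parts between $C$ and $\overline C$ is acyclic. Then the partition is faithful for all unions of parts.*

*Proof.* We induct on the size of a set $V$ of parts. Let $C$ be maximal in $V$. If $C$ is the greatest element, both $V$ and its union are acyclic. Otherwise $V_{\le C}$ and $V\setminus\{C\}$ are smaller closed sets covering $V$. Apply Mayer–Vietoris and the five lemma. ∎

In particular, the open simplices of a triangulation form a faithful partition.

In setting (V), extension of the algebraically closed field $L$ induces homotopy equivalences on analytifications of definable sets [HL, §14.2]. For the upper bounds we may therefore assume that $L$ is maximally complete with value group $\mathbb R$. Analytifications then agree with the spaces of Hrushovski and Loeser [HL, §14.1].

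We use their retraction theorem in its uniform version [HL, Theorem 11.1.1 and Proposition 11.7.1]:

> For a definable family $(W_t,\mathcal E_t)$, there are uniformly pro-definable deformation retractions of the $W_t$ that preserve the indicator functions of the members of $\mathcal E_t$. Their images are homeomorphic, uniformly pro-definably, to definable sets $\Sigma_t\subset(\mathbb R\cup\{\infty\})^{w(t)}$. Here $w(t)$ is a finite $t$-definable set.

**Lemma 7.** *Let $(W_t,\mathcal E_t)_{t\in T}$ be a definable family in (O) or (V). There are a definable finite-to-one surjection $T'\to T$ and a definable family of faithful partitions indexed by $T'$. The partitions have boundedly many numbered parts, and their order relations are definable in the parameter. In (O) one may take $T'=T$.*

*Proof.* In (O), Hardt's theorem partitions $T$ into finitely many sets over which the family is definably trivial [vdD, Chapter 9]. Triangulate one fibre over each set and transport the triangulation.

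In (V), the field $L(t)^{\mathrm{alg}}$ is a model for every parameter $t$ in an elementary extension. So $w(t)$ can be enumerated using finitely many field elements algebraic over $L(t)$. Compactness gives a cover $T'\to T$, in the field sort, over which $w(t)$ is enumerated. The value group is stably embedded, so the $\Sigma_t$ then belong to a semilinear family.

Let $\rho:W_t\to\Sigma_t$ be the map given by the retraction. Partition $\Sigma_t$ into convex cells, each with a fixed set of infinite coordinates. We require compatibility with the images of $\mathcal E_t$, and the closure condition of Lemma 6. The usual descending induction achieves this uniformly in parameters. At each stage, choose a linear cell decomposition of the remaining set whose top-dimensional cells are open in it. Remove those cells, and require later cells to be compatible with their frontiers.

Let $C$ be a cell and let $j:C\hookrightarrow E\subset\overline C$. Each point of $E$ has a basis of neighbourhoods cut out by products of intervals, and these meet $C$ in nonempty convex sets. Hence $Rj_*\mathbb F=\mathbb F$, so $E$ is acyclic. Thus Lemma 6 applies to $\Sigma_t$, which is semialgebraic after identifying $\mathbb R\cup\{\infty\}$ with a half-open interval.

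Pull this partition back along $\rho$. The order is unchanged, because $\rho$ is continuous and has a continuous section. Condition 2 holds because the deformation preserves every Boolean combination of $\mathcal E_t$.

Finally, the pulled-back parts are analytifications of definable sets. Indeed, on $L$-points the finite coordinates of $\rho$ are piecewise rational linear combinations of valuations of polynomials. The same formulas hold on the analytification of each piece, by continuity and density of its $L$-points. ∎

### The associated open covers

Assume from now on that $q=1$ or that all tests are closed. Let $W$ be a definable set mapping continuously to $Y$, and denote the preimages of $E_z$ and $A$ by $W\cap E_z$ and $W\cap A$.

For $V\subset\mathcal P$, let $\operatorname{st}V\subset\|\mathcal P\|$ be the open set of points whose supporting chain meets $V$. It deformation retracts onto $\|V\|$, by scaling the other barycentric coordinates to zero. Put
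$$O_z(\mathcal P)=\operatorname{st}\mathcal P(W\cap E_z),\qquad O_J(\mathcal P)=\bigcap_{z\in J}O_z(\mathcal P).$$
Consider the multiple Čech double complex of singular cochains $C^*(O_J(\mathcal P))$, for $J$ full. Let $\mathsf T(\mathcal P)$ be its total complex modulo the columns of level greater than $p$.

**Lemma 8.**

1. *If $\mathcal P$ is faithful for all the $E_z$, there is a natural injection $H^p(W\cap A)\to H^p(\mathsf T(\mathcal P))$.*
2. *Let $\mathcal P$ and $\mathcal P'$ be partitions of $W$ and $W'$, faithful for the $E_z$ with $z\in J$. Let $W\to W'$ be a continuous definable map over $Y$ that sends parts into parts. Suppose it induces an isomorphism on cohomology over every union of these $E_z$. Then $O_J(\mathcal P)\to O_J(\mathcal P')$ induces an isomorphism on cohomology.*

*Proof.* (1) We have
$$\bigcap_i\bigcup_{z\in I_i}O_z=\operatorname{st}\mathcal P(W\cap A).$$
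This is immediate for $q=1$. Closed tests give down-sets, and a chain meets each of several down-sets exactly when its least element lies in all of them. This proves the identity for closed tests.

Applying Mayer–Vietoris to the $q$ open covers in turn, we see that the untruncated complex computes $H^*(W\cap A)$. The discarded subcomplex lies in degrees greater than $p$, which gives the injection.

(2) By faithfulness, the map is a cohomology isomorphism on every union of the $O_z$ with $z\in J$. Now use the Mayer–Vietoris complex of $\bigcup_{z\in J'}O_z$ and induct on $|J'|$. It follows that the map is a cohomology isomorphism on $O_{J'}$ for every nonempty $J'\subset J$. ∎

## 5. The upper bounds in Theorem 3

The bound in part 2 follows from the case $q=1$ of part 1, applied to the at most $n^q$ sampled boxes. We prove part 1. Fix a sample. In this section $J$ and $J'$ range over full sets of level at most $p$.

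### Records

In (O) and (V), use Lemma 7 to choose the following by induction on $|J|$:

- a partition $\mathcal P_J$ of $Y$, independent of $x$, faithful for the $E_z$ with $z\in J$ and the parts of all $\mathcal P_{J'}$ with $J'\subsetneq J$;
- for each $x$, a partition $\mathcal Q_J$ of $D_x$, faithful for the traces of the parts of $\mathcal P_J$ and the parts of all $\mathcal Q_{J'}$ with $J'\subsetneq J$.

Since $|J|\le p+q$, these partitions come from finitely many definable families independent of the sample.

A *record* of $x$ consists of the numbered posets $\mathcal Q_J$ together with the maps $\mathcal Q_J\to\mathcal P_J$ and $\mathcal Q_J\to\mathcal Q_{J'}$. Its entry for each $J$ has boundedly many possible values. In (V), a point may have several records, because of the finite covers in Lemma 7.

**Lemma 9.** *A record of $x$ determines $K_x$.*

*Proof.* Fix a partition $\mathcal P$ of $Y$ that is faithful for the parts of all the $\mathcal P_J$. Choose a partition $\mathcal Q$ of $D_x$ that is faithful for the traces of the parts of $\mathcal P$ and the parts of all the $\mathcal Q_J$.

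Define $\mathsf T(\mathcal P_\bullet)$ as before, using the spaces $O_J(\mathcal P_J)$ and the maps $O_J(\mathcal P_J)\to O_{J'}(\mathcal P_{J'})$. Define $\mathsf T(\mathcal Q_\bullet)$ similarly. Sending each part to the part containing it gives a commutative square
$$\begin{array}{ccc}\mathsf T(\mathcal P_\bullet)&\longrightarrow&\mathsf T(\mathcal Q_\bullet)\\ \downarrow&&\downarrow\\ \mathsf T(\mathcal P)&\longrightarrow&\mathsf T(\mathcal Q).\end{array}$$
The vertical maps are quasi-isomorphisms, by Lemma 8(2) applied to identity maps. By Lemma 8(1), $K_x$ is therefore the kernel of
$$H^p(A)\to H^p(\mathsf T(\mathcal P))\cong H^p(\mathsf T(\mathcal P_\bullet))\to H^p(\mathsf T(\mathcal Q_\bullet)).$$
Only the last arrow depends on $x$, and the record determines it. ∎

### Setting (O)

The record is determined by the membership of $x$ in $N=O(n^{p+q})$ sets from finitely many fixed definable families. On a $d$-dimensional definable set, $N$ such sets realize $O(N^d)$ membership patterns [B1, ADHMS]. Lemma 9 gives the bound.

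### Setting (V)

Here we must also control the monodromy of the finite covers. We use the degree-zero case of [BP1, Theorem 2]:

> On the analytification of a fixed $d$-dimensional affine variety, the realizations of all truth patterns of $N$ inequalities $|f|\le|g|$, with $f,g$ polynomials of bounded degree, have $O(N^d)$ connected components in total.

The choice made at $J$ in Lemma 7 is a tuple in a finite set that is uniformly definable from $x$. By quantifier elimination, a definable family of finite sets lies in a Zariski constructible family of finite sets. The latter is finite étale over each stratum of a Zariski stratification of the base. In positive characteristic, this holds after applying a fixed power of Frobenius to the tuples, which is a definable bijection.

Apply this to our finitely many universal families, and specialize to the sample. For each $J$ we obtain a stratification of the Zariski closure $\bar X$ of $X$, and a finite étale cover $U_J$ of each stratum, all of bounded complexity.

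The $J$-entry of the record is a definable function on the fibre product $U_{\le J}$ of the $U_{J'}$ with $J'\subseteq J$. Give it the value "void" at tuples that are not legitimate choices. Its level sets are Boolean combinations of boundedly many closed sets $F=\{|f|\le|g|\}$.

Partition $\bar X$ according to all these strata, and according to the number of geometric points of each $F$ in the fibre of $U_{\le J}$. By quantifier elimination, the truth patterns of $O(n^{p+q})$ inequalities of bounded degree refine this partition. Their realizations have $O(n^{(p+q)d})$ connected components. Let $S$ be one of them.

Each $F$ is both open and closed in $U_{\le J}|_S$. To see this, make a finite étale surjective base change that splits $U_{\le J}$. Over the preimage of $S$, the set $F$ becomes finitely many closed sets whose indicator functions have constant sum. Each of these sets is therefore also open. The conclusion descends, because the base change is a closed surjection.

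Let $U$ be the fibre product of all the $U_J$. We have shown that the record is locally constant on $U|_S$. The map $U|_S\to S$ is open and closed, since it comes from a finite étale morphism. So a record occurring over one point of $S$ occurs over every point of $S$. Points over $L$-points are themselves $L$-points. By Lemma 9, $K_x$ is constant on $S\cap X(L)$, which gives the bound.

### Setting (C)

We may assume that $X$ and the $Z_i$ are affine varieties. We use generic triviality [Ve]: the base of a constructible family, with finitely many constructible subfamilies, has a finite algebraic stratification over which they are simultaneously locally topologically trivial. Apply this to the finitely many universal families $(D_x;\ D_x\cap E_z,\ z\in J)$.

Let $S\subset X$ be irreducible and closed. As in Step 3 of Section 2, remove the zeros of $O(n^{p+q})$ polynomials of bounded degree, so that the nonempty remainder $S^\circ$ maps into a single stratum for each $J$.

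Join any $x,x'\in S^\circ$ by a semialgebraic path $\gamma$ in $S^\circ$, and put
$$W=\{(t,y)\in[0,1]\times Y:y\in D_{\gamma(t)}\}.$$
For each $J$, the part of $W$ over any union of the $E_z$ with $z\in J$ is a fibre bundle over $[0,1]$. The inclusion of either end fibre into it is a homotopy equivalence.

Take a triangulation $\mathcal Q$ of $W$ compatible with all the $E_z$ and with both end fibres. Let $\mathcal Q_x$ be its restriction to the fibre $D_x$. By Lemma 8(2), the map $\mathsf T(\mathcal Q)\to\mathsf T(\mathcal Q_x)$ is a quasi-isomorphism. By Lemma 8(1),
$$K_x=\ker\big(H^p(A)\to H^p(W\cap A)\to H^p(\mathsf T(\mathcal Q))\big).$$
The same holds for $x'$, so $K_x=K_{x'}$. Lemma 5 gives the bound. ∎

## 6. Sharpness in Theorem 3

For part 1, use the construction of Section 3 with $s=p$, restricted to the affine charts. Its proof needs only an infinite field, the Čech resolution of a finite closed cover, and acyclicity of affine spaces. These are available in all three settings.

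For part 2, it suffices to treat $d=1$ and then take disjoint copies as in Section 3.

Let $Y_i=[0,1]^{p+1}\times S^p$, with coordinates $u_0,\dots,u_p$ and $t_0,\dots,t_p$. Partition the sphere into the sets
$$\Delta_b=\{t_b\ne0,\ t_{b+1}=\dots=t_p=0\},\qquad 0\le b\le p.$$
The tests are the sets $\{u_b=c\}\times\Delta_b$. The candidate $D_x$ consists of the points whose $q$ sphere components coincide and whose $q(p+1)$ cube coordinates sum to $x$.

In the $i$-th factor and direction $b$, sample the values $c$ in an $N$-element set $C_{i,b}$. Choose these sets so that the grid points $g=(g^1,\dots,g^q)\in\prod_{i,b}C_{i,b}$ have distinct coordinate sums $|g|$.

Let $P_i$ be the set of triples $(b,c,\pm)$ with $c\in C_{i,b}$. Order it by declaring one triple smaller than another when its first entry is smaller. If the $i$-th component of a point of $A$ is $(u,t)$ with $t\in\Delta_b$, send the point to $(b,u_b,\operatorname{sign}t_b)$. This defines a map $\phi_i:A\to P_i$. It is continuous, since the preimage of each principal down-set is closed.

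For $c\in\prod_bC_{i,b}$, consider the top-dimensional cochain on $\|P_i\|$ dual to the chain $((b,c_b,+))_{0\le b\le p}$. Let $\alpha_{i,c}\in H^p(A)$ be the pullback of its class. We claim that
$$\alpha_{i,c}\notin K_{|g|}\iff c=g^i.$$

Suppose $c=g^i$. The diagonal sphere over $g$ lies in $A\cap D_{|g|}$. The fibres of $\phi_i$ partition it into $2p+2$ open hemispheres, and this partition is faithful by Lemma 6. Its order complex is the boundary of a cross-polytope. There our cochain is dual to one facet, so its class is nonzero.

Conversely, suppose $\alpha_{i,c}\notin K_{|g|}$. Triangulate $A\cap D_{|g|}$ so that every $\phi_j$ is constant on each open simplex. The pulled-back cochain is nonzero, so there is a chain $\sigma_0<\dots<\sigma_p$ with $\phi_i(\sigma_b)=(b,c_b,+)$.

On $\sigma_b$, all sphere components lie in $\Delta_b$. So in each factor $j$, the coordinate $u_b$ is constant on $\sigma_b$, with value in $C_{j,b}$. A point of $\sigma_0$ lies in the closure of every $\sigma_b$. Its cube coordinates therefore form a grid point with sum $|g|$ and $i$-th component $c$. That grid point must be $g$, so $c=g^i$.

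Thus $K_{|g|}$ determines $g$, and a sample of size $(p+1)N$ gives $N^{q(p+1)}$ distinct kernels. This completes the proof of Theorem 3. ∎
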